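\documentclass[12pt]{article}
\usepackage{indentfirst,amsmath,amssymb,amsthm}
\usepackage[margin=0.8in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\medskip}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:}}
\newcommand{\pclaim}[1]{\noindent{\bf Proof of Claim #1:}}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\gp}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Nearly optimal control functions for minor-closed metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Distel proved that weighted graphs excluding a fixed minor have Assouad-Nagata dimension at most 2, and at most 1 if their tree-width is bounded.
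We study the smallest slope of a linear control function witnessing such a bound.
For tree-width $w$, we prove that the optimal slope in dimension 1 is $\Theta(w)$, and that in each dimension $n \geq 3$ it lies between $w^{1/n}$ and $w^{1/(n-2)}$ up to polylogarithmic factors.
For $K_h$-minor free graphs, we prove that in each dimension $n \geq 2$ it lies between $h^{2/(n+1)}$ and $h^{2/n+O(n^{-2}\log n)}$ up to factors depending only on $n$.
So the optimal exponent is $(2+o(1))/n$.
\end{abstract}

\section{Introduction}

Assouad-Nagata dimension counts the colors needed to break a metric space, at every scale, into well-separated pieces of size proportional to that scale.
Formally, $f:{\mathbb R}^+\to{\mathbb R}^+$ is an \emph{$n$-dimensional control function} of a metric space if, for each $r>0$, the space is covered by $n+1$ collections of sets of diameter at most $f(r)$, where points in different sets of one collection are at distance greater than $r$.
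A \emph{weighted graph} is a graph with positive edge lengths, regarded as a metric space on its vertices under the shortest path distance.

For a class $\F$ of weighted graphs, let $c_n(\F)$ be the infimum of the numbers $c$ for which $r\mapsto cr$ is an $n$-dimensional control function of every member of $\F$.
It is nonincreasing in $n$, and the \emph{Assouad-Nagata dimension} of $\F$ is the least $n$ for which it is finite.

\subsection{Minor-closed metrics}

Let $\M_h$ be the class of $K_h$-minor free weighted graphs, and let $\T_w$ be the class of weighted graphs of tree-width at most $w$.
Extending work of Bonamy et al.\ \cite{bbeglps}, Liu \cite{liu} determined the Assouad-Nagata dimension of every minor-closed family.
The upper bounds, obtained independently by Distel \cite{distel}, amount to the following.

\begin{theorem}[\cite{distel,liu}] \label{known}
The numbers $c_2(\M_h)$ and $c_1(\T_w)$ are finite for all $h$ and $w$.
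\end{theorem}

The proof in \cite{liu} loses a factor for each unit of adhesion of a tree-decomposition, so its bounds are at least exponential in $h$ and $w$.
Work on sparse covers gives much smaller slopes, but with many more sets meeting at a point.
The method of Klein, Plotkin and Rao \cite{kpr}, as refined in \cite{ft}, gives slope $O(h^2)$ with overlap $2^{O(h)}$.
Filtser \cite{filtser} obtained slope $O(h)$ with overlap $O(h^2)$.
Constant slope with polynomial overlap was obtained by Filtser et al.\ \cite{ffiklmz} for $\T_w$ and by Conroy and Filtser \cite{cf} for $\M_h$.
This leaves the following question.

\begin{question}
For a fixed dimension $n$, how fast do $c_n(\M_h)$ and $c_n(\T_w)$ grow?
\end{question}

Our main result strengthens the first half of Theorem \ref{known} and shows that the optimal exponent of $h$ is $(2+o(1))/n$.

\begin{theorem} \label{minor_intro}
There is a constant $C$ such that for every integer $n\geq2$ there is a constant $C_n$ with
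$$\tfrac13(h-1)^{\frac2{n+1}}-2\ \leq\ c_n(\M_h)\ \leq\ C_n\,h^{\frac2n+\frac{C\log n}{n^2}} \qquad\text{for all } h\geq5.$$
\end{theorem}

For the second half of Theorem \ref{known}, we find the optimal slope up to a constant factor.

\begin{theorem} \label{tw1_intro}
For every positive integer $w$, we have $w-2\leq c_1(\T_w)\leq80(w+1)$.
\end{theorem}

In higher dimensions our bounds for tree-width match up to two colors and logarithmic factors.

\begin{theorem} \label{twn_intro}
There is a constant $C$ such that for all integers $n\geq3$ and $w\geq1$,
$$w^{\frac1n}-3\ \leq\ c_n(\T_w)\ \leq\ Cn\,w^{\frac1{n-2}}\log^2(nw).$$
\end{theorem}

\subsection{Applications}

Our proof also makes the slope and the number of colors simultaneously polylogarithmic in $h$.

\begin{corollary} \label{log_intro}
If $h\geq5$ and $n=35+\lceil\log h\rceil$, then $c_n(\M_h)=O(\log^4h)$.
\end{corollary}

A \emph{tree cover} with stretch $s$ of a metric space is a set of tree metrics on it, none of which shortens a distance, such that each distance is stretched by a factor at most $s$ in one of them.
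Le, Pham, Than and Tran \cite{lptt} proved that a finite metric space with $n$-dimensional control function $r\mapsto cr$ has a tree cover with $n+1$ trees and stretch $12(3c+2)^2$.
Hence we obtain the following.

\begin{corollary}
Every finite connected member of $\T_w$ has a tree cover with two trees and stretch $O(w^2)$.
For $n\geq2$, every finite connected member of $\M_h$ has one with $n+1$ trees and stretch $O_n(h^{4/n+O(n^{-2}\log n)})$.
\end{corollary}

\subsection{Remarks}

We work with finite graphs.
The upper bounds extend to infinite graphs at the cost of a factor 2, by coloring the finite subgraphs at scale $2r$ and using compactness.

The upper bounds for $\T_w$ use no earlier theorem.
For $\M_h$ we use the polynomial version of the graph minor structure theorem due to Gorsky, Seweryn and Wiederrecht \cite{gsw}, a lemma of Liu \cite{liu} on near embeddings, and the separator theorem of Plotkin, Rao and Smith \cite{prs}.
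The route through bags and geodesics is that of \cite{liu}.
The lower bounds come from the standard example of grids.

\subsection{Proof sketch}

We develop two tools for a tree-decomposition of adhesion $k$.
The first gives a 2-coloring whose pieces lie within distance $O(kr)$ of a bag.
Going down the tree, we surround the current adhesion set by nested shells, recorded by a word at each vertex.
Each bag adds an outer shell, and shells that no vertex needs are erased.
Only $O(k)$ shells survive, so no loss accumulates.
The estimate for their diameter resembles the moat-growing analysis of Goemans and Williamson \cite{gw}.
This proves Theorem \ref{tw1_intro}.

The second tool lowers the distance to $O(r\log k)$, with four pieces allowed to meet.
We mark the tree in $k+1$ rounds, in the spirit of \cite{cf,ffiklmz}.
Each vertex must then choose a round from an interval of suitable rounds, in near agreement with nearby vertices.
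It chooses first a precision and then a position, an idea borrowed from the private interior point problem \cite{bnsv}.

A piece covered by $K$ small balls can be colored by ball growing, as in Linial and Saks \cite{ls}.
Giving separate colors to $q$ adjacent pieces would multiply the exponent by $q$.
Using a variant of Ostrand's covering trick \cite{ostrand}, we show that they can share their colors, with only $q-1$ colors wasted.
This proves Theorem \ref{twn_intro}.

For $K_h$-minor free graphs, the structure theorem gives $q=36$ and $K=h^{O(1)}$.
Sharing colors again, now with separators in place of ball growing, we replace $K$ by about $h\sqrt K$ while adding 2 to $q$.
After $O(\log n)$ repetitions, $K$ is about $h^{2+1/n}$, which gives Theorem \ref{minor_intro}.

\subsection{Organization of this paper}

Section \ref{sec:basic} fixes notation.
The two tools are proved in Sections \ref{sec:words} and \ref{sec:assign}, and the sharing lemma in Section \ref{sec:share}.
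Section \ref{sec:tw} contains the lower bounds and the results on tree-width.
Section \ref{sec:minor} treats excluded minors, and Section \ref{sec:concl} states what remains open.

\section{Basic terminologies} \label{sec:basic}

Components can be colored separately, so $G$ always denotes a finite connected weighted graph.
We write $d$ or $d_G$ for its distance, and diameters of subsets are measured with $d$.
Logarithms are natural, and implicit constants are absolute unless a subscript says otherwise.
For a vertex or vertex set $Y$, let $B(Y,\rho)=\{x:d(x,Y)\leq\rho\}$.
A set is \emph{$(k,\rho)$-centered} if it lies in $B(Y,\rho)$ for some $Y\subseteq V(G)$ with $|Y|\leq k$.
We can take $Y$ inside the set if we double $\rho$.

An \emph{$r$-component} of a set $S$ is a component of the graph on $S$ that joins vertices at distance at most $r$.
An \emph{$(m,r,D)$-coloring} of $S$ is an $m$-coloring in which every $r$-component of every color class has diameter at most $D$.
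So $r\mapsto cr$ is an $n$-dimensional control function of $G$ if and only if $V(G)$ has an $(n+1,r,cr)$-coloring for each $r$.

A partition of $S$ is \emph{$(q,r)$-sparse} if every subset of $S$ of diameter at most $r$ meets at most $q$ parts.
For example, the monochromatic $r$-components of a $q$-coloring form such a partition.
We say that $G$ is \emph{$(q,K,\alpha)$-partitionable}, where $K,\alpha\geq1$, if for each $r>0$ the set $V(G)$ has a $(q,r)$-sparse partition into $(K,\alpha r)$-centered parts.

\begin{lemma} \label{basic}
The following statements hold.
\begin{enumerate}
\item If $S$ is covered by $k$ sets whose diameters sum to at most $D$, then its $r$-components have diameter at most $D+kr$.
\item If the $r$-components of $S$ have diameter at most $D$, and the $(D+2r)$-components of $S'$ have diameter at most $D'$, then the $r$-components of $S\cup S'$ have diameter at most $D'+2D+2r$.
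\item If $Y$ has an $(m,r+2\rho,D)$-coloring, then $B(Y,\rho)$ has an $(m,r,D+2\rho)$-coloring.
\end{enumerate}
\end{lemma}

\begin{pf}
For Statement 1, two vertices of one $r$-component are joined by a sequence of distinct covering sets in which consecutive sets are at distance at most $r$.
For Statement 2, consider an $r$-component of $S\cup S'$ that meets $S'$.
Its vertices in $S'$ lie in one $(D+2r)$-component of $S'$, and its other vertices are within distance $D+r$ of them.
For Statement 3, give each vertex the color of a nearest vertex of $Y$.
\end{pf}

In a tree-decomposition $(T,\X)$ with bags $X_t$, we discard empty bags and choose a root.
The \emph{adhesion set} $Q_t$ is the intersection of $X_t$ with the bag of the parent of $t$, and is empty if $t$ is the root.
As $G$ is connected, no other adhesion set is empty.
Let $V_t$ be the union of the bags in the subtree rooted at $t$.
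Every path from $V_t$ to the bag of a node outside this subtree meets $Q_t$.

\section{Growing words along trees} \label{sec:words}

\begin{lemma} \label{words}
Let $k$ be a positive integer, and let $(T,\X)$ be a tree-decomposition of $G$ with $(k,\frac12)$-centered adhesion sets.
Then there are 1-Lipschitz functions $\mu_t:V(G)\to[0,1]$, for $t\in V(T)$, such that the following hold.
\begin{enumerate}
\item At each vertex, the functions sum to 1 and at most two of them are positive.
\item The support of $\mu_t$ is covered by $B(X_t,1)$ and at most $k$ further sets that each meet $X_t$ and whose diameters sum to at most $16k$.
\end{enumerate}
\end{lemma}

\begin{pf}
A \emph{state} on $Q\subseteq V(G)$ consists of a 1-Lipschitz function $f:Q\to[1,\infty)$ and, for each $u\in Q$, a word $\omega_u$ of length $\lceil f(u)\rceil$ over the alphabet $V(T)$, subject to the following condition.
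Writing $\gp uv=\frac12(f(u)+f(v)-d(u,v))$, we require
\begin{equation} \tag{W}
\omega_u(j)=\omega_v(j)\quad\text{for all $u,v\in Q$ and all positive integers $j<\gp uv+1$.}
\end{equation}
These letters exist, because $\gp uv\leq\min\{f(u),f(v)\}$ by the Lipschitz condition.
For a letter $t$ and $0\leq s\leq f(u)$, let
$$\pi_t(u,s)=\sum_{j:\,\omega_u(j)=t}\max\{0,1-|s-j|\}.$$
The \emph{share} of $t$ at $u$ is $\pi_t(u,f(u))$.
The shares at $u$ sum to 1, and at most two are positive.
The \emph{territory} of $t$ is the union of the balls $B(u,f(u)-j+1)$ over all $u,j$ with $\omega_u(j)=t$.
Restricting a state to a subset gives a state and enlarges no territory.

\claim1 The share of each letter is a 1-Lipschitz function on $Q$.

\pclaim1
The function $\pi_t(u,\cdot)$ interpolates a sequence of zeros and ones linearly, so it is 1-Lipschitz.
Let $s=\max\{0,\gp uv\}$.
By (W), $\pi_t(u,s)=\pi_t(v,s)$.
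So the shares at $u$ and $v$ differ by at most $f(u)+f(v)-2s\leq d(u,v)$.
$\Box$

\claim2 Given a state on $Q$, a set $X\supseteq Q$ and an unused letter $t$, there is a state on $X$ with the same shares on $Q$, in which no territory other than that of $t$ is enlarged, and the territory of $t$ lies in $B(X,1)\cup\bigcup_{u\in Q}B(u,f(u)+1)$.

\pclaim2
For $x\in X$, let $g(x)$ be the maximum of 0 and the numbers $f(u)-d(u,x)$ with $u\in Q$.
Then $g$ is 1-Lipschitz and extends $f$.
If $g(x)>0$, let $u_x$ attain the maximum, with $u_x=x$ for $x\in Q$.
Use the function $f'=g+1$.
The new word of $x$ is $t$, followed, if $g(x)>0$, by the first $\lceil g(x)\rceil$ letters of $\omega_{u_x}$.

Denote the new products by $\gp xy'$.
If $g(x)=0$ or $g(y)=0$, then $\gp xy'\leq1$.
Otherwise $\gp xy'\leq\gp{u_x}{u_y}+1$ by the triangle inequality.
So (W) holds.
The shares on $Q$ are unchanged.
The letter $\omega_{u_x}(j)$ has position $j+1$ in the word of $x$, and it contributes the ball $B(x,g(x)-j+1)\subseteq B(u_x,f(u_x)-j+1)$.
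The letter $t$ contributes $B(x,g(x)+1)$, which equals $B(x,1)$ or lies in $B(u_x,f(u_x)+1)$.
$\Box$

\claim3 A state on a $(k,\frac12)$-centered set $Q$ can be modified, without changing a share or enlarging a territory, so that $\bigcup_{u\in Q}B(u,f(u)+1)$ is covered by at most $k$ sets that each meet $Q$ and whose diameters sum to at most $16k$.

\pclaim3
Suppose that a positive integer $j$ and a nonempty set $U\subseteq Q$ satisfy
\begin{equation} \label{reducible}
f(u)\geq j+1\ \text{ for all } u\in U,\qquad \gp uv\leq j-1\ \text{ for all } u\in U,\ v\in Q-U.
\end{equation}
For each $u\in U$, erase the $j$-th letter of $\omega_u$ and decrease $f(u)$ by 1.
We check that this gives a state.
For $u\in U$ and $v\notin U$, we had $f(v)-f(u)=2\gp uv+d(u,v)-2f(u)\leq d(u,v)-4$, so $f$ remains 1-Lipschitz.
For such a pair, (W) only concerns positions before $j$.
For a pair inside $U$, the product drops by 1 and the common prefix loses at most one letter.
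So (W) still holds.
The erased letters contributed nothing to the shares, and later letters move together with $f$.
Hence no share changes and no territory grows.
Repeat this operation until (\ref{reducible}) has no solution.

Choose $A\subseteq Q$ with $|A|\leq k$, and for each $u\in Q$ choose $a_u\in A$ with $d(u,a_u)\leq1$, where $a_u=u$ for $u\in A$.
Then $\gp uv\leq\gp{a_u}{a_v}+2$.
For an integer $s\geq0$, an \emph{$s$-cluster} is a component of the graph on $\{a\in A:f(a)>s\}$ that joins $a$ and $a'$ when $\gp a{a'}>s$.
If $K$ is an $s$-cluster, then $\gp a{a'}\leq s$ for all $a\in K$ and $a'\in A-K$.
So $K$ has a vertex $a$ with $s<f(a)<s+5$, as otherwise $j=s+3$ and $U=\{u:a_u\in K\}$ satisfy (\ref{reducible}).
Let $\nu(s,K)$ count the pairs $(s',K')$ in which $s'\geq s$ and $K'\subseteq K$ is an $s'$-cluster.
Each $a$ satisfies $s'<f(a)<s'+5$ for at most five integers $s'$, so $\nu(s,K)\leq5|K|$.

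For a nonempty set $K$ on which $f>s$, let
$$\Delta_s(K)=\max_{a,a'\in K}\big(d(a,a')+f(a)+f(a')-2s\big).$$
If $\gp a{a'}>s$ for some $a\in K$ and $a'\in K'$, then $d(a,a')<(f(a)-s)+(f(a')-s)$, and the triangle inequality gives $\Delta_s(K\cup K')\leq\Delta_s(K)+\Delta_s(K')$.
An $s$-cluster $K$ is partitioned into $(s+1)$-clusters $K'$, for which $\Delta_s(K')=\Delta_{s+1}(K')+2$, and singletons $\{a\}$ with $f(a)\leq s+1$, for which $\Delta_s(\{a\})\leq2$.
Since $K$ is connected, $\Delta_s(K)$ is at most the sum of $\Delta_s$ over these parts.
Downward induction on $s$ now gives
$$\Delta_s(K)\leq2(\nu(s,K)-1)+2|K|\leq12|K|-2.$$
The 0-clusters partition $A$.
For each 0-cluster $K$, the set $\bigcup_{a\in K}B(a,f(a)+3)$ has diameter at most $\Delta_0(K)+6\leq16|K|$.
These sets are as required, since $B(u,f(u)+1)\subseteq B(a_u,f(a_u)+3)$.
$\Box$

\medskip

We now construct a state on each bag, from the root downwards.
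At a node $t$, restrict the state of its parent to $Q_t$, or take the empty state if $t$ is the root.
Apply Claim 3, and then apply Claim 2 with the set $X_t$ and the letter $t$.
A vertex $x$ has the same shares in all bags containing it, and we let $\mu_t(x)$ be the share of $t$.
Every edge lies in a bag, so $\mu_t$ is 1-Lipschitz on $G$ by Claim 1.
If $\mu_t(x)>0$, then $x$ is in the territory of $t$ at some node of the subtree rooted at $t$.
This territory never grows after it is created, so Statement 2 follows from Claims 2 and 3.
\end{pf}

\begin{lemma} \label{redblue}
Let $k$ be a positive integer, and let $(T,\X)$ be a tree-decomposition of $G$ with $(k,r)$-centered adhesion sets.
Then $V(G)$ can be colored red and blue so that the following hold.
\begin{enumerate}
\item Every monochromatic $r$-component lies in $B(X_t,64kr)$ for some $t$.
\item Every blue $r$-component has diameter at most $132k^2r$.
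\item If all bags are $(k,r)$-centered, then the coloring is a $(2,r,80kr)$-coloring.
\end{enumerate}
\end{lemma}

\begin{pf}
Rescale so that $r=\frac14$, and apply Lemma \ref{words}.
Color $x$ red if $\mu_t(x)>\frac23$ for some $t$, and blue otherwise.
Red vertices at distance at most $\frac14$ have the same such $t$, since $\frac23-\frac14>\frac13$.
At a blue vertex two functions are at least $\frac13$, so the same two are positive at every vertex within distance $\frac14$.
Hence a red $r$-component lies in the support of one function, and a blue one lies in the supports of two.
The support of $\mu_t$ lies in $B(X_t,16k)$, which gives Statement 1.

Suppose that $x$ is in the supports of $\mu_s$ and $\mu_t$, where $s\neq t$.
Let $Q$ be the adhesion set of an edge on the path from $s$ to $t$.
The union of shortest paths from $x$ to $X_s$ and to $X_t$ meets $Q$, so $d(x,Q)\leq16k$.
By Lemma \ref{basic}(1), a blue $r$-component has diameter at most $k(32k+\frac12)+\frac k4\leq33k^2$, which gives Statement 2.

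If $X_t$ is $(k,\frac14)$-centered, then the support of $\mu_t$ is covered by $2k$ sets whose diameters sum to at most $19k$.
Its $r$-components have diameter at most $20k$, which gives Statement 3.
\end{pf}

\section{Assigning vertices to nearby bags} \label{sec:assign}

We first show how nearby vertices can nearly agree on an index at which a monotone sequence passes from large to small.

\begin{lemma} \label{level}
Let $d_1\geq\dots\geq d_L$ be 1-Lipschitz real functions on $V(G)$, and let $R=8+20\log(4L)$.
There are functions $\lambda:V(G)\to\{0,\dots,L\}$ and $\theta:V(G)\to[0,6]$ such that the following hold for every set $S$ of diameter at most 1 and all $x,y\in S$.
\begin{enumerate}
\item $d_j(x)>8$ for $j\leq\lambda(x)$, and $d_j(x)<R$ for $j>\lambda(x)$.
\item $|\lambda(S)|\leq3$. If $\lambda(x)<L$ and $d_{\lambda(x)+1}(x)\leq8$, then $|\lambda(S)|\leq2$.
\item If $\lambda(x)<\lambda(y)$, then $\theta(y)>\theta(x)+1$.
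\end{enumerate}
\end{lemma}

\begin{pf}
Let $F(z)=1/(1+e^{-z})$, and define functions on $V(G)$ by
$$F_j=F\Big(\frac{d_j-8}{10}-\log(4L)\Big),\qquad g=\sum_{j=1}^LF_j,\qquad\sigma=\sum_{j=1}^LF_j(1-F_j),\qquad\kappa=2+\sigma.$$
At each vertex, let $s\in\{1,2,4,\dots\}$ satisfy $2s\leq\kappa<4s$, and put
$$\lambda=s\lfloor g/s+\tfrac12\rfloor,\qquad\eta=(\lambda-g)/\kappa,\qquad\theta=3+12\eta.$$
Then $|\lambda-g|\leq\frac\kappa4=\frac12+\frac\sigma4$, so $|\eta|\leq\frac14$ and $0\leq\theta\leq6$.

We have $g-\sigma=\sum_iF_i^2\geq0$ and $g+\sigma=\sum_i(2F_i-F_i^2)\leq L$, so the integer $\lambda$ is in $[0,L]$.
If $d_j\geq R$ at a vertex, then $F_i>1-\frac1{4L}$ there for all $i\leq j$, so $g-\sigma>j-\frac12$ and $\lambda\geq j$.
If $d_j\leq8$, then $F_i<\frac1{4L}$ for all $i\geq j$, so
\begin{equation} \label{low}
g+\sigma<j-\tfrac12
\end{equation}
and $\lambda<j$.
This proves Statement 1.

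Since $F'=F(1-F)$ and $|F''|\leq F'$, changing $z$ by at most $\frac1{10}$ changes each of $F$ and $F'$ by at most $(e^{1/10}-1)F'(z)\leq F'(z)/9$.
So for all $x,y\in S$,
$$|g(y)-g(x)|\leq\sigma(x)/9\qquad\text{and}\qquad|\sigma(y)-\sigma(x)|\leq\sigma(x)/9.$$
Let $s_0$ be the least value of $s$ on $S$.
Then $\kappa<\frac{40}9s_0$ on $S$.
Hence $s\in\{s_0,2s_0\}$ on $S$, and $g$ varies on $S$ by less than $s_0/2$.
Rounding to a multiple of $s_0$ jumps at the odd multiples of $s_0/2$, and rounding to a multiple of $2s_0$ jumps at the odd multiples of $s_0$.
Any two of these jumps are at least $s_0/2$ apart, so $|\lambda(S)|\leq3$.
If $d_{\lambda(x)+1}(x)\leq8$, then (\ref{low}) gives $g+\sigma<\lambda+\frac12\leq g+1+\frac\sigma4$ at $x$, so $\sigma(x)<\frac43$.
Then $\sigma<2$ and $s=1$ throughout $S$, so $|\lambda(S)|\leq2$.
This proves Statement 2.

Finally, if $\lambda(x)<\lambda(y)$, then $\lambda(y)-\lambda(x)\geq s_0>\frac9{40}\kappa(x)$.
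Therefore
\begin{align*}
(\eta(y)-\eta(x))\kappa(x)&=\lambda(y)-\lambda(x)-(g(y)-g(x))-\eta(y)(\kappa(y)-\kappa(x))\\
&>\big(\tfrac9{40}-\tfrac19-\tfrac1{36}\big)\kappa(x)>\tfrac1{12}\kappa(x),
\end{align*}
which proves Statement 3.
\end{pf}

\begin{lemma} \label{assign}
Let $k$ be a positive integer, and let $(T,\X)$ be a tree-decomposition of $G$ with $(k,r)$-centered adhesion sets.
Then there is a map $\tau:V(G)\to V(T)$ whose fibers form a $(4,r)$-sparse partition, such that $d(x,X_{\tau(x)})=O(r\log(2k))$ for all $x$.
\end{lemma}

\begin{pf}
Rescale so that $r=\frac12$.
For each node $t$, choose $A_t\subseteq Q_t$ with $|A_t|\leq k$ and $Q_t\subseteq B(A_t,1)$.
Let $e_t(x)=d(x,Q_t)$ for $x\in V_t$, and $e_t(x)=0$ otherwise.
For the root, $e_t=\infty$.
Since $Q_t$ separates, every other $e_t$ is 1-Lipschitz, and $e_s\geq e_t$ whenever $s$ is an ancestor of $t$.
The nodes $t$ with $e_t(x)>0$ form the path $P_x$ from the root to the highest node whose bag contains $x$.

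For $M\subseteq V(T)$, let $C_M(t)$ be the set of all $a\in A_t$ such that $d(a,Q_s)\leq5$ for some proper ancestor $s\in M$ of $t$.
Let $L=k+1$ and $M_0=\emptyset$.
For $j=1,\dots,L$, define $M_j$ from the root downwards: it contains $t$ if and only if $t\in M_{j-1}$ or $C_{M_j}(t)=C_{M_{j-1}}(t)$.
The root is in $M_1$.
The set $C_{M_j}(t)$ can grow at most $k$ times, so $M_L=V(T)$.

Let $R=8+20\log(4L)$ and $b=R+1$.
For $0\leq j\leq L$, let $d_j(x)$ be the minimum of $b$ and the numbers $|e_t(x)-b|$ with $t\in M_j$.
Apply Lemma \ref{level} to $d_1,\dots,d_L$, and let $j(x)=\min\{\lambda(x)+1,L\}$.
Note that $d_{j(x)-1}(x)>8$.

\claim1 For each $x$, at most one node $t\in M_{j(x)}$ has $|e_t(x)-b|\leq2$.

\pclaim1
Write $j=j(x)$, and suppose that $s$ and $t$ are two such nodes.
Both are on $P_x$, so we may assume that $s$ is a proper ancestor of $t$.
A shortest path from $x$ to $Q_s$ contains some $u\in Q_t$, and $b-2\leq d(x,u)\leq b+2$.
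So $d(u,Q_s)\leq4$.
Choose $a\in A_t$ with $d(u,a)\leq1$.
Then $a\in C_{M_j}(t)$.
Since $d_{j-1}(x)>8$, we have $t\notin M_{j-1}$, and hence $a\in C_{M_{j-1}}(t)$.
So some ancestor $s'\in M_{j-1}$ of $t$ has $d(a,Q_{s'})\leq5$.
But then $b-2\leq e_t(x)\leq e_{s'}(x)\leq b+8$, contradicting $d_{j-1}(x)>8$.
$\Box$

\medskip

Among the nodes of $M_{j(x)}$ on $P_x$, let $t^+(x)$ be the last one with $e_t(x)>b$, and let $t^-(x)$ be the next one if it exists.
Define
$$\tau(x)=\begin{cases}t^+(x)&\text{if $\lambda(x)=L$ or $e_{t^+(x)}(x)\leq b+R+\theta(x)$,}\\ t^-(x)&\text{otherwise.}\end{cases}$$
In the second case $d_{j(x)}(x)<R$, and this minimum is not attained by a node with $e_t(x)>b$.
So $t^-(x)$ exists and $1<e_{t^-(x)}(x)\leq b$.
If $\lambda(x)=L$, then either $P_x$ ends at $t^+(x)$ or $t^-(x)$ is a child of $t^+(x)$, so $d(x,X_{t^+(x)})\leq b$.
In all cases $d(x,X_{\tau(x)})\leq b+R+6=O(\log(2k))$.

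Let $S$ have diameter at most 1, and divide it into \emph{classes} according to the value of $\lambda$.
Call $x$ \emph{critical} if $d_{j(x)}(x)\leq1$.

\claim2 The map $\tau$ takes at most two values on each class.
If it takes two on a class with no critical vertex, then both cases of its definition occur in that class.

\pclaim2
Let $j$ be the common value of $j(x)$ on the class.
Suppose first that no vertex of the class is critical, and let $x,y$ be in the class.
A node $t\in M_j$ has $e_t(x)>b$ if and only if $e_t(y)>b$, so $t^+(x)=t^+(y)$.
If $\tau(x)=t^-(x)$, then $e_{t^-(x)}(y)>0$, so $t^-(x)$ is on $P_y$ and equals $t^-(y)$.
This proves both assertions for such a class.

Suppose next that $|e_t(x)-b|\leq1$ for some $x$ in the class and $t\in M_j$.
For every $y$ in the class, $t$ is the unique node allowed by Claim 1.
If $e_t(y)>b$, then $\tau(y)=t^+(y)=t$.
Otherwise $t^-(y)=t$.
So $\tau(y)$ is $t$ or the nearest proper ancestor of $t$ in $M_j$.
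$\Box$

\medskip

If $S$ has a critical vertex, then there are at most two classes by Lemma \ref{level}(1) and (2), and $|\tau(S)|\leq4$.
Otherwise there are at most three classes, and it suffices to show that $\tau$ takes two values on at most one of them.
If not, Claim 2 gives $x,y\in S$ with $\lambda(x)<\lambda(y)$, $\tau(x)=t^+(x)$ and $\tau(y)=t^-(y)$.
The node $t=t^+(x)$ is in $M_{j(y)}$, and $e_t(y)>b$ because $x$ is not critical.
So by Lemma \ref{level}(3),
$$e_{t^+(y)}(y)\leq e_t(y)\leq b+R+\theta(x)+1<b+R+\theta(y).$$
This contradicts $\tau(y)=t^-(y)$.
\end{pf}

\section{Sharing colors between parts} \label{sec:share}

Suppose that one color can reduce the number of balls covering the uncolored vertices by a factor $\delta$, and that $\ell$ colors finish the job on one part.
We show that $q+\ell-1$ colors then suffice for a sparse partition in which $q$ parts may meet.

\begin{lemma} \label{share}
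Let $q,\ell$ be positive integers, $K\geq1$ and $0<\delta\leq1$.
Put $m=q+\ell-1$ and $N=(m+1)^qK$.
Let $\G$ be a family of subsets of $V(G)$ that is closed under taking subsets.
Assume the following.
\begin{itemize}
\item[(i)] $V(G)$ has a $(q,2mr)$-sparse partition into $(K,\rho)$-centered parts.
\item[(ii)] For $s\leq N$ and $\rho'\leq\rho+2mr$, every $(s,\rho')$-centered set $S$ has a $(\delta s,\rho'+2r)$-centered subset $S'$ such that all $r$-components of $S-S'$ are in $\G$, and $S'=\emptyset$ if $s\leq\delta^{\ell-1}N$.
\end{itemize}
Then $V(G)$ has an $m$-coloring whose monochromatic $r$-components are all in $\G$.
\end{lemma}

\begin{pf}
For $0\leq i\leq m$, let $\Sigma_i(x)$ be the set of parts that meet $B(x,ir)$.
These sets increase with $i$ and have between 1 and $q$ members.
We assign the colors $0,\dots,m-1$ in order.
For a nonempty set $\Sigma$ of at most $q$ parts, let $U_i(\Sigma)$ consist of the vertices $x$ with $\Sigma_i(x)=\Sigma$ that have no color smaller than $i$.
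Let $\epsilon(i,\Sigma)=\max\{0,i+1-|\Sigma|\}$.
We maintain the following property:
\begin{equation} \label{inv}
U_i(\Sigma)\text{ is }\big((i+1)^{|\Sigma|}K\delta^{\epsilon(i,\Sigma)},\ \rho+2ir\big)\text{-centered, and is empty if }\epsilon(i,\Sigma)\geq\ell.
\end{equation}
It holds for $i=0$ by (i).

Assume (\ref{inv}) for some $i<m$.
For each $\Sigma$, apply (ii) with these parameters to obtain $U_i(\Sigma)'$.
Give color $i$ to each $x\in U_i(\Sigma)-U_i(\Sigma)'$ with $\Sigma_{i+1}(x)=\Sigma$.
If $x$ and $y$ receive color $i$ and $d(x,y)\leq r$, then $\Sigma_i(x)\subseteq\Sigma_{i+1}(y)=\Sigma_i(y)$, and equality follows by symmetry.
So each $r$-component of color $i$ lies in one set $U_i(\Sigma)-U_i(\Sigma)'$ and belongs to $\G$.
Moreover,
$$U_{i+1}(\Sigma)\subseteq U_i(\Sigma)'\cup\bigcup_{\emptyset\neq\Gamma\subsetneq\Sigma}U_i(\Gamma).$$
Write $\epsilon=\epsilon(i+1,\Sigma)$.
Then $\epsilon(i,\Sigma)\geq\epsilon-1$, and $\epsilon(i,\Gamma)\geq\epsilon$ for $\Gamma\subsetneq\Sigma$.
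So the right side is covered by at most $\sum_{\Gamma\subseteq\Sigma}(i+1)^{|\Gamma|}K\delta^\epsilon=(i+2)^{|\Sigma|}K\delta^\epsilon$ balls of radius $\rho+2(i+1)r$.
If $\epsilon\geq\ell$, then each $U_i(\Gamma)$ is empty by (\ref{inv}), and $U_i(\Sigma)'$ is empty by (ii).
This proves (\ref{inv}) for $i+1$.
Since $\epsilon(m,\Sigma)\geq\ell$ for all $\Sigma$, every vertex is colored.
\end{pf}

\begin{lemma} \label{finish}
Let $n\geq q-1$ be a positive integer, and let $N=(n+2)^qK$.
If $G$ is $(q,K,\alpha)$-partitionable, then $c_n(\{G\})=O\big(n\alpha(2N)^{1/(n+2-q)}\log N\big)$.
\end{lemma}

\begin{pf}
Fix $r>0$.
Let $m=n+1$, $\ell=n+2-q$, $\delta=(2N)^{-1/\ell}$, $\rho=2m\alpha r$ and $\gamma=2(\rho+2mr)+r$.
Let $\G$ consist of the sets of diameter at most $\gamma(1+2\delta^{-1}\log N)$.
Since $\gamma=O(n\alpha r)$, it suffices to verify (ii) in Lemma \ref{share}.

Let $S\subseteq B(Y,\rho')$ with $|Y|\leq s\leq N$, and assign to each vertex of $S$ a center in $Y$ within distance $\rho'$.
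While some $y\in Y$ is unprocessed, let $Y_i$ be the set of unprocessed members of $Y$ in $B(y,i\gamma)$, and take the least $i\geq0$ with $|Y_i|\geq(1-\delta)|Y_{i+1}|$.
Then $e^{\delta i}\leq|Y_i|\leq N$.
Declare $Y_i$ a group, put $Y_{i+1}-Y_i$ into a set $Z$, and mark $Y_{i+1}$ as processed.

At the end $|Z|\leq\delta s$, each group has diameter at most $2\gamma\delta^{-1}\log N$, and distinct groups are at distance greater than $\gamma$.
Let $S'$ consist of the vertices whose center is in $Z$.
The centers of an $r$-component of $S-S'$ lie in one group, so this component is in $\G$.
If $s\leq\delta^{\ell-1}N$, then $|Z|\leq\frac12$ and $S'=\emptyset$.
\end{pf}

\section{Grids and bounded tree-width classes} \label{sec:tw}

\begin{lemma} \label{lower}
For all $n\geq1$, we have $c_n(\M_h)\geq\frac13(h-1)^{2/(n+1)}-2$ and $c_n(\T_w)\geq\lfloor w^{1/n}\rfloor-2$.
\end{lemma}

\begin{pf}
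Consider the graph on $\{1,\dots,s\}^{n+1}$ with a unit edge between any two points at $\ell_\infty$-distance 1.
By the Hex theorem \cite{gale}, each of its $(n+1)$-colorings has a monochromatic path between two opposite faces.
So any class containing this graph has $c_n\geq s-1$.

The graph has fewer than $\frac12(3s)^{n+1}$ edges, so it has no $K_h$-minor when $s=\lfloor\frac13(h-1)^{2/(n+1)}\rfloor$.
In lexicographic order, the positions of adjacent vertices differ by at most $1+s+\dots+s^n\leq(s+1)^n$.
So its tree-width is at most $w$ when $s=\lfloor w^{1/n}\rfloor-1$.
If either choice gives $s=0$, the corresponding bound is trivial.
\end{pf}

\noindent{\bf Proof of Theorems \ref{tw1_intro} and \ref{twn_intro}.}
The lower bounds are in Lemma \ref{lower}.
A member of $\T_w$ has a tree-decomposition whose bags are $(w+1,r)$-centered for every $r$.
So $c_1(\T_w)\leq80(w+1)$ by Lemma \ref{redblue}(3).
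By Lemma \ref{assign}, its connected members are $(4,w+1,O(\log(2w)))$-partitionable.
Apply Lemma \ref{finish}.
Here $N=(n+2)^4(w+1)$, so $(2N)^{1/(n-2)}=O(w^{1/(n-2)})$ and $\log N=O(\log(nw))$.
\hfill$\blacksquare$

\section{Weighted minor-closed families} \label{sec:minor}

Throughout this section, $h\geq5$ and $G$ is $K_h$-minor free.

\subsection{Near embeddings and polynomial bounds}

The \emph{torso} of a bag is the graph it induces, with each adhesion set shared with a neighboring bag made into a clique.
A graph is \emph{$p$-nearly embeddable} in a surface if it is a union $J_0\cup J_1\cup\dots\cup J_p$ as follows.
The graph $J_0$ is drawn in the surface and meets $p$ disjoint closed disks only in vertices on their boundaries.
The possibly empty graphs $J_1,\dots,J_p$, called \emph{vortices}, are disjoint.
The vertices common to $J_0$ and $J_i$ are the vertices $v_1,\dots,v_s$ around the $i$-th disk, in this order, and $J_i$ has a path-decomposition with $s$ bags of size at most $p$ whose $j$-th bag contains $v_j$.

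\begin{theorem}[{\cite[Theorem 1.1]{gsw}}] \label{structure}
There is an integer $p$ with $2\leq p\leq h^{O(1)}$ such that $G$ has a tree-decomposition with the following properties.
Its adhesion sets have size at most $p$.
From each torso one can delete at most $p$ vertices to obtain a spanning subgraph of a graph that is $p$-nearly embeddable in a surface of Euler genus at most $p$.
\end{theorem}

The cited statement is phrased with clique-sums and with surfaces in which $K_h$ does not embed.
Such surfaces have Euler genus $O(h^2)$, and cliques in the summands have polynomial size by \cite{jw}, which gives the form above.

The next lemma is \cite[Lemma 7.4]{liu} in the case that the given tree has one node and the parameter $\lambda$ there is smaller than every edge weight.

\begin{lemma}[\cite{liu}] \label{geodesic}
Let $J$ be a connected weighted graph that is $p$-nearly embeddable in a surface of Euler genus at most $g$.
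Then $J$ has a vertex $v^*$ and a tree-decomposition in which each bag is the union of the vertex sets of at most $(4g+8p+7)(2p+1)$ subpaths of shortest paths starting at $v^*$.
\end{lemma}

Fix $p$ and $(T,\X)$ as in Theorem \ref{structure}, and let $k=57p^2\geq(12p+7)(2p+1)$.

\begin{lemma} \label{bag}
For every bag $X$ and every $r>0$, the following hold with respect to $d_G$.
\begin{enumerate}
\item $X$ has a $(3,r,O(p^5r))$-coloring.
\item $X$ has a $(9,r)$-sparse partition into $(k,O(r\log p))$-centered parts.
\end{enumerate}
\end{lemma}

\begin{pf}
Let $A$ be the set deleted from the torso, and let $J$ be the nearly embeddable graph on $X-A$.
We may assume that $J$ is connected, by adding edges within the bags of the vortices and inside the faces of the drawing.
Give each edge $uv$ of $J$ the weight $d_G(u,v)$, so that $d_J\geq d_G$.
Let $Y=X-B(A,r)$.
If $x,y\in Y$ and $d_G(x,y)\leq r$, then a shortest path between them avoids $A$, and consecutive vertices of $X$ on it are adjacent in the torso.
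So $d_J(x,y)\leq r$.
Hence the colorings and partitions of $J$ constructed below keep their properties with respect to $d_G$ when restricted to $Y$.

Apply Lemma \ref{geodesic}, and define the layers $L_i=\{x:ir\leq d_J(v^*,x)<(i+1)r\}$.
For $\rho\geq r$, let $J_{i,\rho}$ be the subgraph induced on $\{x:ir-\rho\leq d_J(v^*,x)\leq ir+2\rho\}$.
It contains every path of length at most $\rho$ that starts in $L_i$, and it meets each shortest path from $v^*$ in at most one subpath, of length at most $3\rho$.
So each of its components, in its own metric, has a tree-decomposition with $(k,3\rho)$-centered bags.
Lemmas \ref{redblue}(3) and \ref{assign} therefore give the following with respect to $d_J$.
\begin{itemize}
\item[(a)] $L_i$ has a $(2,\rho,240k\rho)$-coloring for every $\rho\geq r$.
\item[(b)] $L_i$ has a $(4,r)$-sparse partition into $(k,O(r\log p))$-centered parts.
\end{itemize}

A set of diameter at most $r$ meets at most two layers.
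So Statement 2 follows by restricting the partitions in (b) to $Y$ and adding the $(p,r)$-centered part $X-Y$.

For Statement 1, use (a) with $\rho=r$ for even $i$ and with $\rho=(240k+2)r$ for odd $i$.
Name the two colors on $L_i$ by $i$ and $i+1$ modulo 3.
Each color misses every third layer, so a monochromatic $r$-component lies in two consecutive layers.
It has diameter at most $D=O(k^2r)$ by Lemma \ref{basic}(2).
Keep this coloring on $Y$ and give $X-Y$ color 1.
The $(D+2r)$-components of $X-Y$ have diameter at most $p(D+4r)$ by Lemma \ref{basic}(1).
So Lemma \ref{basic}(2) gives the bound $O(pk^2r)=O(p^5r)$.
\end{pf}

\begin{lemma} \label{three}
We have $c_2(\M_h)\leq h^{O(1)}$.
\end{lemma}

\begin{pf}
Fix $r>0$ and apply Lemma \ref{redblue} with parameters $p$ and $3r$.
The blue $3r$-components have diameter at most $D=396p^2r$.
Each red $3r$-component $S$ is within distance $192pr$ of a bag, so it has a $(3,D+4r,O(p^7r))$-coloring $\chi_S$ by Lemmas \ref{bag}(1) and \ref{basic}(3).
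Let $W$ be the set of red vertices within distance $r$ of a blue vertex.
Each $r$-component of $W$ is within distance $r$ of one blue $3r$-component, so it has diameter at most $D+2r$.

Give color 2 to the blue vertices and color 1 to $W$, and color each $S-W$ by $\chi_S$.
A monochromatic $r$-component containing a blue vertex is entirely blue.
Every other one lies in a single $S$, and it has diameter $O(p^7r)$ by the choice of $\chi_S$ and, for color 1, by Lemma \ref{basic}(2).
\end{pf}

\begin{lemma} \label{start}
There is an absolute constant $a\geq2$ such that $G$ is $(36,h^a,O(\log^2h))$-partitionable.
\end{lemma}

\begin{pf}
Fix $r>0$, and let $\tau$ be given by Lemma \ref{assign}.
For each $x$, choose $x'\in X_{\tau(x)}$ with $d(x,x')\leq\rho$, where $\rho=O(r\log p)$.
Partition each bag by Lemma \ref{bag}(2) at scale $r+2\rho$.
Classify each vertex $x$ by $\tau(x)$ and by the part of $X_{\tau(x)}$ containing $x'$.
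A set of diameter at most $r$ meets at most $4\cdot9$ classes, and each class is $(k,O(r\log^2p))$-centered.
\end{pf}

Corollary \ref{log_intro} follows from Lemmas \ref{start} and \ref{finish}.
Indeed, for $n=35+\lceil\log h\rceil$ we have $\log N=O(\log h)$, and hence $(2N)^{1/(n-34)}=O(1)$.

\subsection{Reducing the number of centers}

\begin{theorem}[\cite{prs}] \label{separator}
There is a constant $C_0\geq1$ such that every $K_h$-minor free graph with $v\geq2$ vertices has a set of at most $C_0h\sqrt{v\log v}$ vertices whose deletion leaves components with at most $2v/3$ vertices.
\end{theorem}

Colorings obtained by repeatedly removing separators appear in \cite{lmst}.
Lemma \ref{share} lets us perform this on all parts of a partition at once.

\begin{lemma} \label{sqrt}
Let $N=(q+3)^qK$, $K'=6C_0h\sqrt{N\log N}$ and $\alpha'=2(q+2)(\alpha+1)$.
If $G$ is $(q,K,\alpha)$-partitionable, then it is $(q+2,K',\alpha')$-partitionable.
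\end{lemma}

\begin{pf}
We may assume $K'<N$, as otherwise the given partitions suffice.
Let $\beta=C_0h\sqrt{\log N}$ and $\delta=\sqrt{K'/N}=6\beta/\sqrt{K'}$.

\claim1 Every minor $H$ of $G$ with at most $N$ vertices has a set $Z$ of at most $\delta|V(H)|$ vertices such that each component of $H-Z$ has at most $K'$ vertices.

\pclaim1
We use the argument of Lipton and Tarjan \cite{lt}.
While some component has $v>K'$ vertices, delete a separator given by Theorem \ref{separator}, and charge $\beta/\sqrt v$ to each of the $v$ vertices.
Each vertex is charged at most $\frac\beta{\sqrt{K'}}\sum_{i\geq0}(2/3)^{i/2}\leq\delta$ in total.
$\Box$

\medskip

Fix $r>0$.
We apply Lemma \ref{share} with $\ell=3$, $m=q+2$ and $\rho=2m\alpha r$, where $\G$ is the family of $(K',\alpha'r)$-centered sets.
The resulting monochromatic $r$-components form the required partition, so it suffices to verify (ii).

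Let $S\subseteq B(Y,\rho')$, where $|Y|\leq s\leq N$ and $\rho'\leq\rho+2mr=\alpha'r$.
If $S$ is empty or $s\leq\delta^2N=K'$, take $S'=\emptyset$.
Otherwise, let the \emph{center} of a vertex of $G$ be its nearest member of $Y$, with ties broken by a fixed order of $Y$.
The vertices with a given center induce a connected subgraph.
Contracting these subgraphs gives a minor $H$ on $Y$.
Take $Z$ from Claim 1, and let $S'=S\cap B(Z,\rho'+2r)$.

Suppose that $x,y\in S-S'$ and $d(x,y)\leq r$.
Each vertex on a shortest path between them is within distance $\rho'+r$ of its center.
That center is within distance $\rho'+2r$ of $x$, so it is not in $Z$.
Hence the centers of $x$ and $y$ are in one component of $H-Z$.
So every $r$-component of $S-S'$ is $(K',\rho')$-centered.
\end{pf}

\noindent{\bf Proof of Theorem \ref{minor_intro}.}
The lower bound is in Lemma \ref{lower}.
By Lemmas \ref{start} and \ref{sqrt} and induction on $j$, the graph $G$ is
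$$\big(36+2j,\ O_j(h^{2+a/2^j}\log h),\ O_j(\log^2h)\big)\text{-partitionable}$$
for every integer $j\geq0$.
Take $j=\lceil\log_2(an)\rceil$ and $q=36+2j=O(\log n)$.
There is an absolute constant $n_0$ such that $q\leq n/2$ for all $n\geq n_0$.
For these $n$, Lemma \ref{finish} gives
$$c_n(\M_h)=O_n\Big(h^{\frac{2+1/n}{n+2-q}}\log^4h\Big).$$
The exponent is at most $\frac2n+O(\frac q{n^2})$, and $\log^4h=O_n(h^{1/n^2})$, so the theorem holds for $n\geq n_0$.
For $2\leq n<n_0$, we have $c_n(\M_h)\leq c_2(\M_h)\leq h^{O(1)}$ by Lemma \ref{three}, and it suffices to increase $C$.
\hfill$\blacksquare$

\section{Concluding remarks} \label{sec:concl}

We have determined the order of $c_1(\T_w)$, and the exponents for $c_n(\T_w)$ and $c_n(\M_h)$ asymptotically in $n$.
We have not determined the exact exponent for any fixed $n\geq2$.
In particular, our exponent for $c_2(\M_h)$ is a large constant inherited from Theorem \ref{structure}, while the lower bound is $2/3$.
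We expect grids to be essentially extremal.

\begin{conjecture}
For each fixed $n\geq2$, we have $c_n(\M_h)=h^{2/(n+1)+o(1)}$ and $c_n(\T_w)=w^{1/n+o(1)}$.
\end{conjecture}

For tree-width, the two lost colors come from the four parts that may meet in Lemma \ref{assign}.
For excluded minors, the loss of $O(\log n)$ colors would become an absolute constant if $K_h$-minor free graphs were $(O(1),h^{2+o(1)},h^{o(1)})$-partitionable.

\end{document}
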